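# Optimal Long-time Prediction of Many-body Dynamics with Continuous Spectra via Branch-cut Dynamic Mode Decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic mode decomposition (DMD) and its higher order variant (HODMD) extrapolate many-body observables by fitting finitely many exponentials. Observables of extended systems also contain algebraic tails, which come from band edges. We consider signals with $K$ such thresholds at unknown positions, given by $m$ snapshots of accuracy $\varepsilon$. We introduce branch-cut DMD and prove that its error at step $N$ is at most $CK^{3/2}\exp(-c^K m\ell/N)$, where $\ell=\min\{m,\log(1/\varepsilon)\}$. No separation of the thresholds and no knowledge of the tails is required. We show that no method improves the order $m\ell/N$ of the exponent, and that the exponential dependence on $K$ is unavoidable. In contrast, HODMD can fail at a fixed multiple of $m$, however small $\varepsilon$ is. For fixed $K$ and target accuracy, the number of snapshots needed to reach step $N$ is of order $\max\{\sqrt N,\,N/\log(1/\varepsilon)\}$.

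**Keywords:** dynamic mode decomposition, many-body dynamics, continuous spectrum, prediction horizon, harmonic measure

## 1. Introduction

Long trajectories of a quantum many-body system are expensive. Propagating the Kadanoff–Baym equations (KBE) for $m$ steps takes $O(m^3)$ operations, so one would like to stop early and infer the rest. Yin et al. [1] showed numerically that DMD [2] and HODMD [3] can do this for a driven two-band model. They gave no error bound, and left open how many snapshots are needed in general.

In this paper, we answer this question for signals made of finitely many bound states, resonances and band edges, and we give a method that attains the answer. Let $R_K(m,N,\varepsilon)$ be the smallest worst-case error at step $N$ that any method can achieve on the class of signals with $K$ thresholds defined in Section 2. Our main result is that, for $N\ge2m$,

$$
e^{-3m\ell/N}\le R_K(m,N,\varepsilon)\le CK^{3/2}e^{-c^Km\ell/N},\qquad \ell=\min\{m,\log(1/\varepsilon)\}. \tag{1.1}
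$$

Here and below, $C$ and $c$ are positive absolute constants whose values may change. The upper bound is attained by branch-cut DMD. When $m\ge\log(1/\varepsilon)$, its prediction horizon is of order $m\log(1/\varepsilon)$ for fixed $K$. We prove that the worst-case horizon of HODMD is only $O(m)$.

Since [1], exponential fitting has been applied to two-time Green's functions [4] and to spin systems [5], and ESPRIT has been given an empirical criterion for the window length [6]. Two recent methods address continuous spectra. Gambetta et al. [7] use maximum entropy for positive definite correlators. Kim et al. [8], whose aim is closest to ours, divide out one power law before fitting, and report that the advantage is lost when several power laws coexist. To our knowledge, none of these methods has a proven error bound outside the window for such spectra. Huang et al. [9] bound the number of exponentials needed to represent a correlation function with a singular spectrum, which is a different problem from inferring it from short-time data.

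For one threshold at a known position, the problem is one of analytic continuation. Error laws that are powers of $\varepsilon$ are then well known [10, 11, 12], and the scale $\sqrt N$ goes back to Newman and Rivlin [13]. We also borrow regularized least squares from Miller [14], the optimization over frequencies from optimized DMD [15], and sums of modulated kernels from [16]. The new ingredient is a stability estimate that is uniform in the positions of several cuts. This uniformity is needed because a fitted threshold can lie arbitrarily close to a true one.

Section 2 defines the signal class and relates it to the model of [1]. Section 3 establishes the limitation of HODMD, and Section 4 presents the new method. Section 5 proves the upper and lower bounds. All results are analytical.

## 2. The model problem and its thresholds

We measure time in units of the sampling step and write $|\cdot|$ for the Euclidean norm on $\mathbb C^n$. The class $\mathcal C_K$ consists of the signals

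$$
x(t)=\sum_{k=1}^K e^{iE_kt}g_k(t),\qquad \sum_{k=1}^K\sup_{\operatorname{Re}t\ge0}|g_k(t)|\le1. \tag{2.1}
$$

The thresholds $E_k$ are real. The envelopes $g_k$ take values in $\mathbb C^n$, are continuous for $\operatorname{Re}t\ge0$, and are holomorphic for $\operatorname{Re}t>0$. Constants, decaying exponentials and powers $(1+t)^{-p}$ with $p>0$ are all admissible, and each threshold has its own unknown envelope. The class is invariant under $t\mapsto t_0+ht$ for $t_0\ge0$ and $h>0$.

We are given snapshots $y_1,\dots,y_m$ with

$$
|y_j-x(j)|\le\varepsilon\le e^{-1},\qquad\text{and we put}\quad L=\log(1/\varepsilon),\quad \ell=\min\{L,m\}. \tag{2.2}
$$

The errors are otherwise arbitrary, so they may come from a time integrator. We define $R_K(m,N,\varepsilon)$ as the infimum, over all maps $y\mapsto\hat x(N)$, of the supremum of $|\hat x(N)-x(N)|$ over $x\in\mathcal C_K$ and data obeying (2.2).

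**Piecewise analytic spectra.** Let $E_1<\dots<E_K$ and

$$
x(t)=\sum_kw_ke^{iE_kt}+\int_{E_1}^{E_K}A(\omega)e^{i\omega t}\,d\omega .
$$

Suppose that on $(E_k,E_{k+1})$ the density extends to a function $A_k$ holomorphic in the rectangle of height $\Gamma$ above this interval. Suppose also that $A_k$ is continuous up to the boundary, except for integrable power singularities at the two lower corners. Put $A_0=A_K=0$. Cauchy's theorem on each rectangle gives

$$
x(t)=\sum_ke^{iE_kt}\Big[w_k+i\int_0^\Gamma (A_k-A_{k-1})(E_k+iu)\,e^{-ut}\,du\Big]+O(e^{-\Gamma t}). \tag{2.3}
$$

Thus $x$ is a multiple of a member of $\mathcal C_K$, up to an exponentially small remainder.

**The two-band model.** In the weak-field Hartree–Fock regime of [1], a pulse $I\delta(t)$ produces $\rho_{cv}(t)=iIe^{iHt}\mathbf 1$, where

$$
H_{kk'}=(\omega_0-W\cos k)\delta_{kk'}-U/n_k,\qquad U>0,
$$

and $n_k$ is the number of $k$-points. The polarization is determined by $p_{n_k}(t)=n_k^{-1}\mathbf 1^Te^{iHt}\mathbf 1$. By the rank-one resolvent formula, $n_k^{-1}\mathbf 1^T(z-H)^{-1}\mathbf 1$ tends to $[\sqrt{(z-\omega_0)^2-W^2}+U]^{-1}$. The limit $p(t)$ therefore has an exciton at $\omega_0-\sqrt{W^2+U^2}$ and the band density

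$$
A(\omega)=\frac{v}{\pi(v^2+U^2)},\qquad v=\sqrt{W^2-(\omega-\omega_0)^2}.
$$

In the half-strip above the band we have $\operatorname{Re}v^2\ge0$, so $A$ is holomorphic there and $|A|\le1/(\pi U)$. Letting $\Gamma\to\infty$ in (2.3) shows that $p(1+t)$ is a multiple of a member of $\mathcal C_3$, with no remainder.

The spectral measures of $p_{n_k}$ and $p$ lie in $|\omega-\omega_0|\le W+U$. Their moments of order less than $n_k$ agree, because the $k$-sum integrates $\cos^\nu k$ exactly for $\nu<n_k$. Taylor expansion then gives $|p_{n_k}(t)-p(t)|\le2^{2-n_k}$ for $0\le t\le n_k/(2e(W+U))$. On this time range, three thresholds describe a large finite lattice as well.

## 3. Higher order dynamic mode decomposition and its horizon

For scalar data, HODMD with delay $d$ forms the $d\times(m-d)$ matrices

$$
\tilde{\mathbf X}_1=(y_{j+j'-1}),\qquad \tilde{\mathbf X}_2=(y_{j+j'}).
$$

It truncates the singular value decomposition of $\tilde{\mathbf X}_1$ and projects the map $\tilde{\mathbf X}_1\mapsto\tilde{\mathbf X}_2$ onto the retained subspace. Suppose the data are a sum of $r\le\min\{d,m-d\}$ distinct exponentials and all $r$ nonzero singular values are retained. Then the projected map has exactly those exponentials as its eigenvalues, and the method returns that sum. This property limits its horizon.

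**Theorem 3.1.** *There are absolute constants $Q\in\mathbb N$ and $L_0$ with the following property. Let $m\ge L\ge L_0$ and $N=Q^2m$. There exist a scalar $x\in\mathcal C_1$ and a sum $y$ of $r\le m/4$ undamped exponentials, with amplitudes of total modulus one, such that*

$$
|y(j)-x(j)|\le\varepsilon\quad(1\le j\le m),\qquad |y(N)-x(N)|\ge\tfrac12 .
$$

*For $m/4\le d\le3m/4$, the singular values of $\tilde{\mathbf X}_1$ built from $y$ satisfy $\sigma_r\ge\sqrt{\varepsilon\, d(m-d)}\ge\sqrt\varepsilon\,\sigma_1$.*

On these data, HODMD with any relative cutoff below $\sqrt\varepsilon$ therefore has error at least $1/2$ at step $Q^2m$. The same holds for ESPRIT, and for any procedure that reproduces this exponential sum. Discarding growing modes does not help, since there are none.

*Proof.* Take $Q\ge2^{11}\pi$, and set

$$
q=\Big\lceil \frac{L}{10\log(Q/2)}\Big\rceil,\qquad r=q+1,\qquad y(t)=\Big(\frac{1-e^{i\pi t/N}}2\Big)^q .
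$$

Then $y(N)=1$, and $r\le m/4$ for large $L_0$.

Put $v=t/(t+Qm)$. For $|v|\le1/2$ we have $|t|\le Qm$, and hence $|y|\le(\pi/Q)^q$. The Taylor coefficient of $v^\nu$ in $y$ is thus at most $2^\nu(\pi/Q)^q$ in modulus. Let $x$ be the sum of the terms with $\nu<10q$. Since $|v|\le1$ for $\operatorname{Re}t\ge0$, we get $\sup|x|\le(2^{10}\pi/Q)^q\le1/2$. For $0\le t\le m$ we have $0\le v\le1/Q$, so $|x-y|\le(2/Q)^{10q}\le\varepsilon$.

For the singular values, let $\lambda_\nu=e^{i\pi\nu/N}$ and $V_d=(\lambda_\nu^j)$, with $0\le j<d$ and $0\le\nu\le q$. Then $\tilde{\mathbf X}_1=V_d\,\mathbf D\,V_{m-d}^T$, where $\mathbf D$ is diagonal with entries of modulus at least $2^{-q}$.

Put $h=\lfloor d/r\rfloor\ge d/(2r)\ge m/(16q)$. The matrix $V_d$ contains $h$ disjoint sets of rows, each equal to the square Vandermonde matrix with nodes $\lambda_\nu^h$ times a diagonal unitary matrix. These nodes satisfy $|\lambda_\nu^h-\lambda_{\nu'}^h|\ge2h|\nu-\nu'|/N$. The coefficients of each Lagrange polynomial therefore have total modulus at most

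$$
\frac{(N/h)^q}{\nu!\,(q-\nu)!}\le\Big(\frac{2eN}{hq}\Big)^q\le(32eQ^2)^q .
$$

It follows that $\sigma_{\min}(V_d)^2\ge d\,(2r^2)^{-1}(32eQ^2)^{-2q}$, and likewise for $V_{m-d}$. Since $2r^22^q\le16^q$,

$$
\sigma_r\ge\sqrt{d(m-d)}\,(128eQ^2)^{-2q}.
$$

As $Q\to\infty$, the ratio $2\log(128eQ^2)/(10\log(Q/2))$ tends to $0.4$. Fix $Q$ so that it is at most $0.45$. Then $(128eQ^2)^{-2q}\ge\sqrt\varepsilon$ for large $L$. Finally, $|y|\le1$ gives $\sigma_1\le\sqrt{d(m-d)}$. ∎

## 4. Branch-cut dynamic mode decomposition

We replace each DMD eigenvalue by a contour of eigenvalues that surrounds a cut. Fix the target step $N\ge m$ and put $\eta=1/N$. Let $\mathcal H$ be the boundary of the half-strip $\{\operatorname{Re}s\le\eta,\ |\operatorname{Im}s|\le\eta\}$. For $\theta\in\mathbb R^K$ and mode densities $\phi_k\in L^2(\mathcal H;\mathbb C^n)$, define

$$
x^{\theta,\phi}(t)=\sqrt N\sum_{k=1}^Ke^{i\theta_kt}\int_{\mathcal H}e^{st}\phi_k(s)\,|ds|. \tag{4.1}
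$$

For given $\theta$, we solve the linear least squares problem

$$
J(\theta)=\min_\phi\ \sum_{k=1}^K\|\phi_k\|^2+\frac1{m\varepsilon^2}\sum_{j=1}^m|x^{\theta,\phi}(j)-y_j|^2, \tag{4.2}
$$

and denote the minimizing signal by $\hat x_\theta$.

No quadrature is needed. Integrating over the two sides and the cap of $\mathcal H$ gives

$$
\kappa(j,j'):=N\int_{\mathcal H}e^{sj+\bar sj'}|ds|=2e^{u}\Big(\frac{\cos v}u+\frac{\sin v}v\Big),\qquad u=\frac{j+j'}N,\quad v=\frac{j-j'}N. \tag{4.3}
$$

Put $\kappa_\theta(j,j')=\kappa(j,j')\sum_ke^{i\theta_k(j-j')}$ and $\mathbf G=(\kappa_\theta(j,j'))_{j,j'\le m}$. Let $\mathbf Y$ have rows $y_j^T$. The normal equations give

$$
\mathbf Z=(\mathbf G+m\varepsilon^2\mathbf I)^{-1}\mathbf Y,\qquad \hat x_\theta(j)^T=\sum_{j'\le m}\kappa_\theta(j,j')\mathbf Z_{j',:},\qquad J(\theta)=\operatorname{tr}(\mathbf Y^*\mathbf Z).
$$

**Branch-cut DMD** returns $\hat x_\theta$ for any $\theta$ with $J(\theta)\le2$. The next lemma shows that such a $\theta$ can be found in $\mathcal G^K$, where $\mathcal G=\{\nu/N:0\le\nu\le\lceil2\pi N\rceil\}$.

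**Lemma 4.1.** *For every $x\in\mathcal C_K$ there are $\theta\in\mathcal G^K$ and $\phi$ with $\sum_k\|\phi_k\|\le1$ such that $x^{\theta,\phi}(j)=x(j)$ for all integers $j\ge1$. In particular, $J(\theta)\le2$.*

*Proof.* Write $E_k=\theta_k+\xi_k$ modulo $2\pi$, with $\theta_k\in\mathcal G$ and $|\xi_k|\le\eta/2$. It suffices to represent one function $e^{i\xi t}g(t)$ with $|g|\le M$ by a density of norm at most $M$.

Let $F$ be its Laplace transform, so that $|F(s)|\le M/\operatorname{Re}s$ for $\operatorname{Re}s>0$. Rotating the ray of integration gives

$$
F(s)=\mp i\int_0^\infty e^{\pm i(s-i\xi)u}g(\mp iu)\,du\qquad\text{for }\pm(\operatorname{Im}s-\xi)>0.
$$

This continues $F$ to the complement of $i\xi+(-\infty,0]$, with $|F(s)|\le M/|\operatorname{Im}s-\xi|$. This bound lets us deform the Bromwich line $\operatorname{Re}s=\eta$ into $\mathcal H$:

$$
e^{i\xi t}g(t)=\frac1{2\pi i}\int_{\mathcal H}e^{st}F(s)\,ds,\qquad t>0 .
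$$

By Plancherel's theorem, each side of $\mathcal H$ contributes at most $2\pi M^2/\eta$ to $\|F\|^2$. The cap contributes at most $2M^2/\eta$. The density in (4.1) has modulus $|F|/(2\pi\sqrt N)$, so $\|\phi\|^2\le(4\pi+2)M^2/(4\pi^2)\le M^2$. ∎

## 5. Results and discussions

### 5.1 Extrapolation error

**Theorem 5.1.** *Let $x\in\mathcal C_K$, let the data satisfy (2.2), and let $N\ge m$. For every $\theta\in\mathbb R^K$ and $m\le j\le N$,*

$$
|\hat x_\theta(j)-x(j)|\le CK\big(1+\sqrt{KJ(\theta)}\big)\,\frac Nj\,\exp\Big(-c^K\frac{m\ell}j\Big). \tag{5.1}
$$

*In particular, branch-cut DMD attains the upper bound in (1.1). If $N\le c^Km\ell$, that bound holds simultaneously for all $m\le j\le N$.*

The constants do not depend on the dimension $n$, the thresholds or the envelopes. The fitted frequencies need not be close to the true ones. They can be proposed by any means, for instance by ordinary DMD, and then checked by computing $J(\theta)$.

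The error $\hat x_\theta-x$ is a signal of the form (4.1) with $2K$ cuts, and it is small on the window. We first estimate how much these cuts can shield one another, and then carry the smallness forward in time.

### 5.2 Harmonic measure near crowded cuts

Given real numbers $\theta_1,\dots,\theta_P$, put

$$
S_\delta=\bigcup_{k\le P,\ \nu\in\mathbb Z}\{\operatorname{Re}\sigma\le\delta,\ |\operatorname{Im}\sigma-\theta_k-2\pi\nu|\le\delta\}.
$$

**Lemma 5.2.** *Let $0<\gamma\le1/2$ and $0<\delta\le\gamma/36$. Let $\mathrm{hm}$ be the harmonic measure of the line $\operatorname{Re}\sigma=\gamma$ in $\Omega=\{-1<\operatorname{Re}\sigma<\gamma\}\setminus S_\delta$. Every $\sigma_0\in\partial S_{2\delta}$ with $\operatorname{Re}\sigma_0\ge-\delta$ satisfies*

$$
\mathrm{hm}(\sigma_0)\ge b\sqrt{\delta/\gamma},\qquad b=2^{-15P}3^{-8}/7 .
$$

*Proof.* Put $\sigma_1=3\delta+i\operatorname{Im}\sigma_0$. The segment $[\sigma_0,\sigma_1]$ has length at most $4\delta$, and its open $\delta$-neighbourhood lies in $\Omega$. Harnack's inequality, in eight steps of length at most $\delta/2$, gives $\mathrm{hm}(\sigma_0)\ge3^{-8}\mathrm{hm}(\sigma_1)$.

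*An explicit minorant.* Use the coordinates $\zeta=\sigma-2\delta-i\operatorname{Im}\sigma_0$ and $w=\sqrt\zeta$, with the principal root. The point $\sigma_1$ becomes $\zeta=\delta$, and the half-strips become $\{\operatorname{Re}\zeta\le-\delta,\ |\operatorname{Im}\zeta-\vartheta|\le\delta\}$. Call a half-strip near if $|\vartheta|\le3\gamma+\delta$. Since $3\gamma+\delta<\pi$, at most $P$ are near. Assign $a=(|\vartheta|+\delta)^{1/2}$ to each, and set

$$
\Phi(\zeta)=w\Big(1+\frac\zeta\gamma\Big)\prod_{\text{near}}\Big(\frac{w+a}{w+2a}\Big)^{15}.
$$

Let $\psi$ be the continuous argument of $\Phi$ on $\mathbb C\setminus(-\infty,0]$ that vanishes on the positive axis. Every factor contributes an argument with the sign of $\operatorname{Im}\zeta$. Define

$$
V=\{\zeta\notin(-\infty,0]:\ |\psi(\zeta)|<\pi/2,\ \operatorname{Re}\sigma<\gamma\}.
$$

*The set $V$ is bounded.* On $V$ the product of the first two factors has argument in $(-\pi/2,\pi/2)$, so

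$$
0<\operatorname{Re}\big[w(1+\zeta/\gamma)\big]=\operatorname{Re}w\cdot\frac{\gamma+2\operatorname{Re}\zeta-|\zeta|}{\gamma}.
$$

Hence $|\zeta|<3\gamma$ and $\operatorname{Re}\zeta>-\gamma/2$. Thus $V$ lies in $\{\operatorname{Re}\sigma>-1\}$ and misses every half-strip that is not near. Also $|\Phi|\le4\sqrt{3\gamma}<7\sqrt\gamma$ on $V$.

*The set $V$ misses the near half-strips.* A point of a near half-strip has $\operatorname{Re}\zeta<0$, $|\operatorname{Im}\zeta|\le a^2$ and $|\zeta|\ge\max\{\delta,|\vartheta|-\delta\}\ge a^2/3$. By symmetry we may take $\operatorname{Im}\zeta>0$. The angle $\chi=\pi-\arg\zeta$ lies in $(0,\pi/2)$, and $\sin\chi\le\min\{1,a^2/|w|^2\}\le a/|w|$. Therefore

$$
\arg w=\frac\pi2-\frac\chi2\ge\max\Big\{\frac\pi4,\ \frac\pi2-\frac{\pi a}{4|w|}\Big\}.
$$

Using $a\le\sqrt3|w|$, we also have

$$
\arg\frac{w+a}{w+2a}\ge\frac{a\operatorname{Im}w}{|w+a||w+2a|}\ge\frac{a}{\sqrt2(1+\sqrt3)(1+2\sqrt3)|w|}\ge\frac a{18|w|}.
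$$

Since $15/18>\pi/4$, we obtain $\psi>\pi/2$ at this point. So $V\subset\Omega$.

*Comparison.* At boundary points of $V$ off the line $\operatorname{Re}\sigma=\gamma$, either $|\psi|\to\pi/2$ or $\Phi\to0$. This includes points of the negative axis, where $|\arg w|\to\pi/2$. In both cases $\operatorname{Re}\Phi\to0$. On the line, $\mathrm{hm}=1$. The maximum principle gives $\mathrm{hm}\ge\operatorname{Re}\Phi/(7\sqrt\gamma)$ in $V$. Finally, $\delta\in V$ and $\Phi(\delta)\ge2^{-15P}\sqrt\delta$. ∎

### 5.3 Propagation of the error

**Proposition 5.3.** *Let $f$ have the form (4.1) with $P$ arbitrary real frequencies. Suppose that $\sum_k\|\phi_k\|\le B$ and $m^{-1}\sum_{\nu=1}^m|f(\nu)|^2\le B^2\varepsilon^2$. Then*

$$
|f(j)|\le CPB\,\frac Nj\,\exp(-c^Pm\ell/j),\qquad m\le j\le N .
$$

*Proof.* With $b$ as in Lemma 5.2, put

$$
\gamma=\frac\ell{2m},\qquad \Lambda=\frac{b^2m\ell}{72j},\qquad \delta=\frac\Lambda j .
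$$

Then $\gamma\le1/2$, $\delta/\gamma=(bm/6j)^2\le1/36$, and

$$
\tfrac14\,\ell\, b\sqrt{\delta/\gamma}=3\Lambda. \tag{5.2}
$$

It suffices to prove $|f(j)|\le CPB(N/j)e^{-\Lambda/2}$. By (4.3) and the Cauchy–Schwarz inequality,

$$
|f(\nu)|\le Be^{\eta\nu}(N/\nu+2)^{1/2},\qquad\nu\ge1. \tag{5.3}
$$

This settles the case $\Lambda<2$. Assume now that $\Lambda\ge2$, so that $\delta\ge2\eta$.

*The transform away from the cuts.* For $\operatorname{Re}\sigma>\eta$,

$$
D(\sigma):=\sum_{\nu\ge1}f(\nu)e^{-\sigma\nu}=\sqrt N\sum_k\int_{\mathcal H}\frac{\phi_k(s)\,|ds|}{e^{\sigma-i\theta_k-s}-1}.
$$

The right side is $2\pi i$-periodic and holomorphic outside $S_\eta$. We use the elementary bound

$$
|e^z-1|\ge c\,\min\{1,\operatorname{dist}(z,2\pi i\mathbb Z)\}\max\{1,e^{\operatorname{Re}z}\}.
$$

For $\sigma\notin S_\delta$ with $\operatorname{Re}\sigma\le1$, the point $z=\sigma-i\theta_k-s$ stays at distance at least $\eta$ from $2\pi i\mathbb Z$. The part of $\mathcal H$ where this distance is below one contributes at most $C/\eta$ to $\int_{\mathcal H}|e^z-1|^{-2}|ds|$. The rest contributes at most $C(1+|\operatorname{Re}\sigma|)$. By Cauchy–Schwarz,

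$$
|D(\sigma)|\le CBN(1+|\operatorname{Re}\sigma|). \tag{5.4}
$$

*The transform on the line $\operatorname{Re}\sigma=\gamma$.* We use the hypothesis for $\nu\le m$, and (5.3) with $\eta\le\gamma/2$ for $\nu>m$. This gives

$$
|D(\sigma)|\le mB\varepsilon+B\sqrt{3N/m}\;\frac2\gamma\, e^{-\gamma m/2}\le CBNe^{-\ell/4}.
$$

The function $\log|D|$ is subharmonic and bounded above in $\Omega$. The two-constants theorem therefore gives $|D|\le CBN\exp(-\ell\,\mathrm{hm}/4)$ there. By Lemma 5.2 and (5.2),

$$
|D(\sigma)|\le CBNe^{-3\Lambda}\qquad\text{for }\sigma\in\partial S_{2\delta},\ \operatorname{Re}\sigma\ge-\delta. \tag{5.5}
$$

*Inversion.* We have $f(j)=(2\pi i)^{-1}\int e^{\sigma j}D(\sigma)\,d\sigma$, integrated over one period of the line $\operatorname{Re}\sigma=2\delta$. By (5.4), the parts of this line between the half-strips can be moved to the left. The contour then becomes one period of $\partial S_{2\delta}$.

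Its part with $\operatorname{Re}\sigma\ge-\delta$ has length at most $10P\delta$, and $|e^{\sigma j}|\le e^{2\Lambda}$ there. By (5.5) it contributes at most $CPBN\delta e^{-\Lambda}$. The rest consists of at most $2P$ horizontal rays, and by (5.4) each contributes at most $CBNe^{-\Lambda}/j$. Altogether,

$$
|f(j)|\le CPB\,(N/j)(1+\Lambda)e^{-\Lambda}\le CPB\,(N/j)e^{-\Lambda/2}.\qquad∎
$$

*Proof of Theorem 5.1.* By Lemma 4.1 and (4.2), $f=\hat x_\theta-x$ has the form (4.1) at integer times, with $P=2K$. Its densities have total norm at most $B=1+\sqrt{KJ(\theta)}$. Its root mean square on the window is at most $(1+\sqrt{J(\theta)})\varepsilon\le B\varepsilon$. Proposition 5.3 gives (5.1). The last assertion holds because $ue^{-\Lambda u}\le e^{-\Lambda}$ for $u,\Lambda\ge1$. ∎

### 5.4 Comparison with arbitrary methods

**Theorem 5.4.**

*(a) If $N\ge2m$, then $R_K(m,N,\varepsilon)\ge e^{-3m\ell/N}$.*

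*(b) For each $K$ there is $\tau_K$ such that, if $\tau=N/m\ge\tau_K$ and $L\ge L_0(K,\tau)$, then*

$$
R_K(m,N,\varepsilon)\ge\exp\big(-C\,2^{-K/11}\,mL/N\big).
$$

Part (a) completes (1.1). Part (b), applied with $m\ge L$, shows that the factor $c^K$ cannot be replaced by any factor that decays subexponentially in $K$.

*Proof.* If $x\in\mathcal C_K$ and $|x(j)|\le\varepsilon$ for $j\le m$, then zero data are compatible with both $x$ and $-x$. Hence $R_K\ge|x(N)|$.

(a) Take $x(t)=(t/(t+m))^p$ with $p=\lceil L/\log2\rceil\le3L$. It is at most $\varepsilon$ on $[0,m]$, and $x(N)\ge e^{-3mL/N}$. Alternatively, take $x(t)=\prod_{j=1}^m(t-j)/(t+j)$, which vanishes at all sample times. Since $\log\frac{1+u}{1-u}\le3u$ for $0\le u\le1/2$, it satisfies $x(N)\ge e^{-3m^2/N}$. Both signals belong to $\mathcal C_1$.

(b) *A shielded tip.* Let $d_0=0$ and $d_k=2^{-k}$ for $1\le k<K$. Let $\Omega_K$ be the plane with the slits $id_k+(-\infty,0]$ removed. On these slits, $0\le\operatorname{Re}\sqrt s\le1/2$. Subtract from $\operatorname{Re}\sqrt s$ the bounded harmonic function with the same boundary values. The result is a harmonic function $u\ge0$ that vanishes on the slits and satisfies

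$$
\operatorname{Re}\sqrt s-\tfrac12\le u\le\operatorname{Re}\sqrt s .
$$

We use the Ahlfors–Beurling estimate [17, §IV.6]. Let a simply connected domain contain the point $\delta>0$ and have $0$ on its boundary. Suppose that for $\delta<r<1$ an arc of $|s|=r$, of angle $\Theta(r)$, separates $\delta$ from a boundary arc lying on $|s|=1$. Then the harmonic measure of that boundary arc at $\delta$ is at most

$$
\frac8\pi\exp\Big(-\pi\int_\delta^1\frac{dr}{r\Theta(r)}\Big).
$$

Take the arcs of $|s|=r$ in $\Omega_K$ that cross the positive axis, and the part of $\Omega_K$ cut off by the arc with $r=1$. In that part $u\le1$. We always have $\Theta\le2\pi$. For $2^{1-K}<r<1$, some slit has height in $[r/2,r)$, so $\Theta(r)\le11\pi/6$. Since $6/11-1/2=1/22$,

$$
u(\delta)\le\beta\sqrt\delta\quad\text{for }0<\delta\le2^{-K},\qquad\beta=C2^{-K/22}. \tag{5.6}
$$

*A signal that is small on the window.* As $\Omega_K$ is simply connected, $u=\operatorname{Re}\Psi$ for a holomorphic $\Psi$. Put $\lambda=2L$ and $F=e^{-\lambda\Psi}$. Then $|F|\le1$, and $F$ decays rapidly in the right half-plane, so it is the Laplace transform of a function $f$. Inverting on the line $\operatorname{Re}s=4$, where $u\ge3/2$, gives

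$$
|f(t)|\le Ce^{4t-3\lambda/2}\le Ce^{-\lambda}\qquad(0\le t\le\lambda/8). \tag{5.7}
$$

Collapsing the contour onto the slits gives instead

$$
f(t)=\sum_{k=0}^{K-1}e^{id_kt}\int_0^\infty e^{-at}\mu_k(a)\,da,\qquad|\mu_k|\le1/\pi .
$$

Thus $K^{-1}f(1+t)\in\mathcal C_K$, and $|f(t)|\le K$ for $t\ge1$.

*The signal is large later.* Put

$$
t_1=\frac{\tau\lambda}{16},\qquad\delta=\Big(\frac{32\beta}\tau\Big)^2,\qquad\Lambda=\lambda\beta\sqrt\delta=\frac{32\beta^2\lambda}\tau,
$$

so that $\delta t_1=2\Lambda$. Choose $\tau_K$ so that $\delta\le2^{-K}$ and $\Lambda\le\lambda/2$. By (5.6),

$$
e^{-\Lambda}\le|F(\delta)|\le\delta^{-1}\Big(\max_{[0,t_1]}|f|+Ke^{-2\Lambda}\Big).
$$

For large $L$, there is therefore a $t_*\le t_1$ with $|f(t_*)|\ge\delta e^{-\Lambda}/2$. By (5.7), $t_*>1$.

Set $x(t)=K^{-1}f(1+(t_*-1)t/N)$, which lies in $\mathcal C_K$. For $t\le m$ its argument is at most $1+\lambda/16\le\lambda/8$, so $|x(t)|\le Ce^{-2L}\le\varepsilon$. Finally, $|x(N)|\ge e^{-2\Lambda}$ for large $L$, and $2\Lambda=128\beta^2mL/N$. ∎

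The constants in Theorems 3.1 and 5.1 are far from optimized. The next statement, an instance of Miller's argument [14], involves none of them. Let $\mathcal D_K$ be the set of signals (4.1) with $\theta\in\mathcal G^K$ and $\sum_k\|\phi_k\|^2\le1$. By Lemma 4.1, it contains $\mathcal C_K$ at integer times.

**Proposition 5.5.** *On $\mathcal D_K$, with root mean square noise at most $\varepsilon$, the worst-case error of branch-cut DMD with $\theta\in\mathcal G^K$ is at most $2\sqrt2$ times that of any other method, at every step.*

*Proof.* The true $\theta$ has $J(\theta)\le2$, so the method returns some $\hat x$. Both $x/\sqrt2$ and $\hat x/\sqrt2$ belong to $\mathcal D_K$. Their root mean square distance on the window is at most $(1+\sqrt2)\varepsilon/\sqrt2<2\varepsilon$, so their midpoint is admissible data for both. On these data, any method errs at step $j$ by at least $|\hat x(j)-x(j)|/(2\sqrt2)$ for one of the two signals. ∎

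### 5.5 Number of snapshots and cost

Solving (1.1) for $m$ answers the question raised in [1].

**Corollary 5.6.** *For a target accuracy $\alpha\le1/2$, put*

$$
m_0=\max\Big\{\sqrt{N\log(1/\alpha)},\ \frac{N\log(1/\alpha)}{\log(1/\varepsilon)}\Big\}.
$$

*Branch-cut DMD predicts step $N$ to accuracy $\alpha$ on $\mathcal C_K$ whenever $C_Km_0\le m\le N$, where $C_K$ depends only on $K$. No method does so with $m<\min\{m_0/3,\,N/2\}$.*

The upper bound applies with $K=3$ to the polarization of Section 2, without knowledge of $\omega_0$, $W$ or $U$ beyond an amplitude bound. For a general spectrum of type (2.3), one discards the first half of the window and treats the remainder as noise. The upper bound then holds with $\ell$ replaced by $\min\{L,m,\Gamma m\}$, with constants that also depend on the size of the $A_k$ and $w_k$.

Known thresholds require a single linear solve. An exhaustive search requires at most $(2\pi N+2)^K$ solves, but subsampling makes this cost independent of the length of the simulation. Suppose $m\ge4L\ge8$. To predict step $N$, keep only the snapshots whose indices are congruent to $N$ modulo $h=\lfloor m/(2L)\rfloor$. The subsampled signal is again in $\mathcal C_K$, and the new parameters satisfy

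$$
L\le m'\le4L,\qquad \frac{m'}{N'}\ge\frac m{2N},\qquad N'\le \frac{4LN}m .
$$

The exponent in (1.1) is thus at worst halved. In the useful range $N\le mL$, the search takes at most $(CL^2)^K$ solves of size at most $4L$.

## 6. Conclusion

For signals with a fixed number of unknown thresholds, the optimal prediction horizon from $m$ snapshots of accuracy $\varepsilon$ is of order $m\min\{m,\log(1/\varepsilon)\}$. Branch-cut DMD attains it with a proven error bound. In the worst case, HODMD with a delay proportional to the window falls short by a factor of order $\log(1/\varepsilon)$.

The comparison with HODMD is asymptotic in $\varepsilon$, and we make no claim about its size at practical precision. We verified the signal model for the weakly driven two-band system and, up to an exponentially small remainder, for piecewise analytic spectra. For the strongly driven second Born dynamics of [1], it remains an assumption.
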